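# Depth and bridge number without tunnel leveling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and McCullough proved that the least bridge number of a knot with a tunnel of depth $d$ is twice the $d$-th Pell number. Their proof rests on the tunnel leveling theorem of Goda, Scharlemann and Thompson and on the tree of knot tunnels. We give a direct proof that uses neither, and uses no thin position. The lower bound comes from estimating one quantity from both sides: the number of points in which the knot meets a primitive disk.

## 1. Introduction

Let $S^3=H\cup_F W$ be a genus two Heegaard splitting. Cutting $H$ along a nonseparating disk $\tau$ leaves a solid torus, whose core we call $K_\tau$. The disk $\tau$ is the cocore of an unknotting tunnel of $K_\tau$. Every tunnel of a tunnel number one knot arises in this way, so we call $\tau$ itself a *tunnel*. It is *primitive* if $K_\tau$ is trivial. Equivalently, $\partial\tau$ crosses the boundary of some disk in $W$ exactly once [Go].

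Consider the graph whose vertices are the isotopy classes of nonseparating disks in $H$, with edges joining classes that have disjoint representatives. The *depth* of $\tau$ is its distance in this graph from the set of primitive disks. Cho and McCullough measure distance in the quotient by the Goeritz group, where the primitive disks form one vertex. This gives the same number.

The Pell numbers are given by $P_0=0$, $P_1=1$ and $P_k=2P_{k-1}+P_{k-2}$.

**Theorem** (Cho–McCullough [CM1, CM2]). *For $d\ge1$, the minimum bridge number of a knot having a tunnel of depth $d$ is $a_d=2P_d$. That is, $a_1=2$, $a_2=4$ and $a_d=2a_{d-1}+a_{d-2}$.*

### Previous work

A lower bound of order $2^d$ follows from Goda, Scharlemann and Thompson [GST, Proposition 1.11]. Johnson [J2] gave a lower bound linear in the Hempel distance. The sharp result appeared in [CM1] and was published in [CM2]. I know of no other proof.

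Cho and McCullough deduce the theorem from three substantial inputs:

* the theorem that a tunnel can be slid into a minimal bridge sphere [GST], whose proof uses thin position for graphs and theorems of Gordon–Reid, Thompson and Morimoto;
* results of Scharlemann and Thompson [ST] that identify the leveled $\theta$-curve;
* the tree of knot tunnels [CM3], which depends on the structure of the genus two Goeritz group.

### What is new

We use none of these inputs. The lower bound is the combination of two statements.

**Proposition A.** *A nonseparating disk at distance at least $k$ from $\tau$ meets $K_\tau$ in at least $P_k$ points.*

**Proposition B.** *For every tunnel $\tau$, some primitive disk meets $K_\tau$ in at most $\operatorname{br}(K_\tau)/2$ points.*

Together they give
$$\operatorname{depth}(\tau)\ge d\quad\Longrightarrow\quad \operatorname{br}(K_\tau)\ge 2P_d. \tag{1}$$

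Proposition A is an outermost arc induction. Proposition B is the main new step. To prove it we keep the knot fixed and move the Heegaard surface, so the tunnel never has to be put in good position. Section 5 proves sharpness, also without the tree of tunnels. We do not reprove the leveling theorem or the finer results of [CM2].

Several ideas are borrowed. Following essential level curves through a family of surfaces is the method of Rubinstein and Scharlemann [RS], used in $S^3$ also by Johnson [J1] and Rieck [R]. Ozawa [O] bounded the trunk of a knot by finding three disjoint disks in a level sphere; Lemma 3 below is a four-disk version for knotted tori. Building the extremal examples from two 2-bridge knots, with the tangling placed in a ball around infinity, follows [CM1].

### Conventions and standard facts

Disks in handlebodies are properly embedded, and intersections are transverse. Let $h:S^3\to[-1,1]$ be the standard height function, with level spheres $S_t$. The bridge number $\operatorname{br}(K)$ is the least number of local maxima of $h|K$ over all Morse positions of $K$. A *level curve* of a closed surface is a component of a level set of $h$ on that surface which contains no critical point.

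Besides elementary facts about curves on surfaces, we use the following classical results.

1. The group of a nontrivial knot is not cyclic, and its peripheral torus is $\pi_1$-injective [H, Chapter 4].
2. A compact orientable irreducible 3-manifold whose fundamental group is free of rank two is a genus two handlebody [H, Chapter 5].
3. In a generic path of functions on a closed surface, all but finitely many functions are Morse with distinct critical values. Each exception has just one degeneracy: either a birth–death point, or two nondegenerate critical points with the same value [C].

## 2. Disks in a genus two handlebody

A *cut system* is a pair $(\lambda,\rho)$ of disjoint, nonisotopic, nonseparating disks. It cuts the handlebody into a ball, and its boundary into a sphere $Y$ with four holes $\lambda^\pm,\rho^\pm$.

**Surgery.** Let $\omega\subset Y$ be an arc with both ends on $\rho^+$. Surgery on $\rho$ along $\omega$ gives two disjoint disks $\rho',\rho''$ missing $\lambda\cup\rho$. Their boundaries share out the three holes $\rho^-,\lambda^+,\lambda^-$. Name them so that $\partial\rho''$ encloses $\rho^-$. Then $\partial\rho''$ separates $\rho^+$ from $\rho^-$, so $(\lambda,\rho'')$ is a cut system. Moreover:

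* if $\partial\rho''$ encloses one or three holes, then $\rho''$ is isotopic to $\rho$;
* if it encloses two, then $\rho'$ is isotopic to $\lambda$.

Fix a tunnel $\tau$ and put $K=K_\tau$, so that $K\cap\tau=\emptyset$. The *weight* of a disk $\Delta$ is $w(\Delta)=|\Delta\cap K|$. Write $\delta(\Delta)$ for the distance from $\tau$ to a nonseparating disk $\Delta$.

**Proof of Proposition A.** Every nonseparating disk belongs to a cut system. We prove the following for every cut system $(\lambda,\rho)$ and every $k\ge1$.

* **(a)** If $\delta(\lambda)\ge k$, then $w(\lambda)\ge P_k$. The same holds for $\rho$.
* **(b)** If $\delta(\lambda),\delta(\rho)\ge k-1$, then $w(\lambda)+w(\rho)\ge P_k$.

Statement (b) always holds for $k=1$, because $K$ does not lie in a ball in $H$. For the rest, induct on the number of components of $(\lambda\cup\rho)\cap\tau$.

If there are none, each of the two disks either is parallel to $\tau$, or has $\delta=1$ and is a meridian disk of the solid torus with core $K$. In the second case its weight is at least $1$. This gives (a) and (b).

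Otherwise, an innermost circle or outermost arc cuts off a subdisk of $\tau$ whose interior misses $\lambda\cup\rho$. Say the circle or arc lies in $\rho$. The subdisk misses $K$. In the case of a circle, a disk swap replaces $\rho$ by an isotopic disk of no greater weight, and induction applies.

In the case of an arc, surgery along the subdisk gives $\rho',\rho''$ with
$$w(\rho)=w(\rho')+w(\rho'').$$
Together they meet $\tau$ in fewer components than $\rho$ does. If $\rho''$ is isotopic to $\rho$, induction applied to $(\lambda,\rho'')$ finishes the proof.

Otherwise $\rho'$ is isotopic to $\lambda$, and induction applies to both $(\lambda,\rho'')$ and $(\rho',\rho'')$. The first pair gives (a) for $\lambda$. Since $\rho'$ and $\rho''$ are adjacent to $\rho$, statement (b) for the second pair gives (a) for $\rho$. Finally, suppose that $k\ge2$ and $\delta(\lambda),\delta(\rho)\ge k-1$. Then $\delta(\rho')\ge k-1$ and $\delta(\rho'')\ge k-2$, so
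$$w(\lambda)+w(\rho)=w(\lambda)+w(\rho')+w(\rho'')\ge P_{k-1}+P_{k-1}+P_{k-2}=P_k. \qquad\square$$

An essential disk cuts $H$ into one or two solid tori. Call the disk *knotted* if at least one of these solid tori is knotted in $S^3$.

**Lemma 1.** *If an essential disk $\Delta\subset H$ is not knotted, then some primitive disk has weight at most $w(\Delta)$.*

*Proof.* If $\Delta$ is nonseparating, it is primitive. Suppose it separates. Any nonseparating disk missing $\Delta$ is a meridian disk of one of the two solid tori. Its knot is the core of the other, so it is primitive.

Isotope $\Delta$ to meet $\tau$ minimally, subject to not increasing its weight. If it misses $\tau$, then $\tau$ is the required disk. Otherwise there are no circles of intersection, and surgery along an outermost subdisk of $\tau$ gives two disks that miss $\Delta$ and have weight at most $w(\Delta)$. By minimality, neither is isotopic to $\Delta$. So the surgery arc is essential in its once-punctured torus, and both disks are nonseparating. $\square$

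**Lemma 2.** *A knotted disk in $H$ meets every essential disk in $W$.*

*Proof.* Let $\Delta\subset H$ and $D\subset W$ be disjoint essential disks. We show that $\Delta$ is not knotted. If $D$ separates $W$, replace it by a meridian disk of the solid torus on the side away from $\partial\Delta$. Thus we may assume that $D$ is nonseparating.

The curves $\partial D$ and $\partial\Delta$ are not parallel, since $S^3$ contains no nonseparating sphere. Hence $\partial D$ is essential on the boundary of a solid torus $V$ obtained by cutting $H$ along $\Delta$. So $V$ is unknotted and $\partial D$ is a longitude. Suppose there is a second solid torus $V'$. Since $V\cup N(D)$ is a ball, $V'$ is isotopic to $H\cup N(D)$. The exterior of the latter is $W$ cut along $D$, which is a solid torus. So $V'$ is unknotted too. $\square$

## 3. A knotted torus has a wide level

**Lemma 3.** *Let $V\subset S^3$ be a knotted solid torus with exterior $E$ and boundary $T$. Suppose that $T$ misses the poles and that $h|T$ is Morse with distinct critical values. Then, for some regular value $t$, a component of $S_t\cap E$ has at least four boundary curves that are essential in $T$.*

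*Proof.* Call a component of $S_t\cap E$, for regular $t$, a *slice*.

Among the curves of $S_t\cap T$ that are essential in $T$, one that is innermost in $S_t$ is null-homotopic in $V$ or in $E$. By fact 1, it is a meridian of $V$. The others are parallel to it in $T$, so they are meridians too. A meridian generates $H_1(E)\cong\mathbb Z$, so each slice has an even number of essential boundary curves. Each slice also separates $E$, because it misses some meridian and therefore has even intersection number with every loop in $E$.

Suppose that every slice has zero or two essential boundary curves. Its image in $\pi_1E$ is then, respectively, trivial or generated by a meridian.

Cut $E$ along finitely many regular level spheres that separate the critical points of $h|T$ and the poles from one another. Since slices separate, the resulting pieces are arranged in a tree. Each piece is a polar ball or deformation retracts to a slice in its boundary. To see this, flow upward if $E$ lies locally above $T$ at the critical point in the piece, and downward otherwise, keeping the flow tangent to $T$ away from that point.

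Thus the image of each piece in $\pi_1E$ is also trivial or generated by a meridian. In the latter case the piece contains an essential curve of $T$, and its image maps isomorphically onto $H_1(E)$. It follows that a slice with nontrivial image has the same image as each of its two adjacent pieces.

A slice with trivial image has only inessential boundary curves, so all essential level curves of $T$ lie on one side of it. The pieces with nontrivial image therefore form a connected subtree, and their images all coincide. By van Kampen's theorem $\pi_1E$ is cyclic, contradicting fact 1. $\square$

## 4. Proof of Proposition B

Let $m\ge1$ be an integer such that every primitive disk has weight at least $m$. It suffices to prove that $\operatorname{br}(K)\ge2m$.

Put $K$ in a Morse position with $\operatorname{br}(K)$ maxima, missing the poles, and keep it fixed. Every level sphere meets $K$ in at most $2\operatorname{br}(K)$ points. We will find one that meets it in at least $4m$ points.

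Call an essential curve in $F$ *light* if it bounds a disk in $H$ of weight less than $m$. For example, $\partial\tau$ is light. Lightness is preserved by isotopies of the curve in $F$, and by ambient isotopies of $F$ that fix $K$. By Lemmas 1 and 2:

$$\text{A light curve bounds a knotted disk in $H$, and meets every essential disk in $W$.} \tag{2}$$

### Step 1. Move $F$ until its light level curves are about to disappear

We may assume that $F$ and the disks below miss the poles. A disk missing $K$ and the poles can be shrunk and moved into a level sphere by an ambient isotopy fixing $K$ and the poles.

Doing this to $\tau$ gives a position $F_0$ of $F$ in which $\partial\tau$ is a level curve. Then doing it to an essential disk in $W$ gives an isotopy $F_s$, $0\le s\le1$, at the end of which the boundary of that disk is a level curve. Distinct level curves are disjoint, so by (2) the surface $F_1$ has no light level curve. Perturb the isotopy vertically so that the path $h|F_s$ is generic in the sense of fact 3.

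Level curves persist, up to isotopy, under small perturbations. Hence the set of $s$ for which $F_s$ has a light level curve is open. Let $s_0>0$ be the least parameter outside this set.

Cut $S^3$ into horizontal slabs along regular heights for $F_{s_0}$, with one critical value in each slab. Fix $s<s_0$ sufficiently close to $s_0$, and from now on write $F=F_s$. Then:

* $h|F$ is Morse with distinct critical values;
* $F$ has a light level curve $\lambda$, but has none on the boundary of a slab;
* each slab contains at most one critical point, except possibly one slab that contains two.

A light level curve lies in a maximal open annulus of level curves, all of them light. This annulus cannot leave its slab, and each of its two ends limits on a critical point. So the exceptional slab does contain two critical points $p_-,p_+$, at heights $t_-<t_+$, and

$$\text{every maximal annulus of light level curves runs from $p_-$ to $p_+$.} \tag{3}$$

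Both points are saddles, since light curves are essential. Write $\lambda_t$, for $t_-<t<t_+$, for the curves of the annulus containing $\lambda$.

### Step 2. Find four disks

**Claim.** *Some level sphere transverse to $F$ and $K$ contains four disjoint closed disks that are bounded by essential level curves of $F$ and contain no light level curve.*

By (2), $\lambda$ bounds a knotted disk $\Delta\subset H$. Isotope $\Delta$ so that $h$ increases as one moves from $\lambda$ into $\Delta$. Compress $F$ by deleting a very thin annulus of curves $\lambda_t$ just below $\lambda$, and attaching $\Delta$ and a parallel copy as caps. The lower cap rises through the heights of the deleted annulus. So, for every $t\in(t_-,t_+)$, the compressed surface contains either $\lambda_t$ or a nearby parallel copy of it in $S_t$.

Smooth the caps and put them in general position. Let $T$ be a component of the compressed surface that bounds a knotted solid torus. Lemma 3 gives a height $t$, which we may take to be regular for $F$ and $K$, and a slice $Q\subset S_t$ with four boundary curves $\gamma_1,\dots,\gamma_4$ essential in $T$. These curves do not lie in the caps. They are therefore level curves of $F$, essential in $F$ and not parallel to $\lambda$. They bound disjoint disks $A_1,\dots,A_4$ in $S_t$, on their sides away from $Q$.

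If no $A_i$ contains a light level curve, the claim holds. Otherwise $t_-<t<t_+$. In that case all four $\gamma_i$ lie on one side of $\lambda_t$ in $S_t$, as we see by considering two cases.

* If $\lambda_t$ is the only light curve at this height, it lies inside some $A_i$, and the assertion is clear.
* If there is another, then by (3) two different annuli join $p_-$ to $p_+$. Some loop in $F$ then crosses $\lambda$ once, so $\lambda$ is nonseparating and $T$ is the whole compressed surface. Thus $T$ contains $\lambda_t$ or its parallel copy, and $Q$ lies on one side of that curve.

Now lower the sphere to just below $t_-$, where by (3) there are no light level curves. The curves of intersection with $F$ change by an isotopy of the sphere and one band move at $p_-$, which involves $\lambda_t$. If the move involves no $\gamma_i$, the four disks persist and the claim holds.

Otherwise the band joins $\lambda_t$ to one of these curves, say $\gamma_1$, producing a curve $\gamma$. This curve is essential in $F$, because $\lambda_t$ and $\gamma_1$ are not parallel. It lies outside $A_2,A_3,A_4$. Neither $\lambda_t$ nor $\gamma_1$ separates two of $\gamma_2,\gamma_3,\gamma_4$ in the sphere. Counting intersections with connecting arcs modulo two shows that their band sum $\gamma$ does not either. So $\gamma$ bounds a disk disjoint from $A_2,A_3,A_4$, and the claim follows.

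### Step 3. Count

Let $A$ be one of the four disks in the claim. Among the curves of $A\cap F$ that are essential in $F$, including $\partial A$, choose one, $\beta$, that is innermost in $A$.

The region of $A\setminus F$ just inside $\beta$ lies in $H$ or in $W$. Its other boundary curves bound disks in $F$. Cap them off, innermost first, with these disks pushed slightly into the handlebody. The caps miss $K$. We obtain an essential disk in $H$ or $W$, bounded by $\beta$, that meets $K$ in at most $|A\cap K|$ points.

The curve $\beta$ is not light, so it is disjoint from the light level curve $\lambda$. By (2), the disk cannot lie in $W$. It therefore lies in $H$, and its weight is at least $m$ because $\beta$ is not light.

Thus each of the four disks meets $K$ at least $m$ times, and $2\operatorname{br}(K)\ge4m$. This proves Proposition B, and with it (1). $\square$

## 5. Sharpness

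Fix $d\ge1$. It suffices to construct a tunnel of depth at least $d$ whose knot has bridge number at most $2P_d$. Since $P_{d+1}>P_d$, inequality (1) then forces the depth to be exactly $d$ and the bridge number to be exactly $2P_d$.

### 5.1. The handlebody

**Lemma 4.** *There is a genus two Heegaard handlebody $H=B\cup X_1\cup X_2$, where $B=\{h\ge r\}$ is a ball and $X_1,X_2$ are thin 1-handles, such that each solid torus $B\cup X_i$ is knotted and the core arc of each $X_i$ has exactly one interior local maximum.*

*Proof.* Draw the $(2,5)$ torus knot as a closed 2-braid with five crossings and two maxima, one on each closing strand. At the first crossing, let $e_1$ be a short arc of the overpassing strand. Add an arc $e_2$ with the same endpoints that runs beside $e_1$ but passes under the other strand. Let $e_0$ be the rest of the knot and put $\Theta=e_0\cup e_1\cup e_2$. Then $e_0\cup e_1$ is the $(2,5)$ torus knot and $e_0\cup e_2$ is a trefoil.

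We compute the Wirtinger presentation of the exterior of $\Theta$. Just before the first crossing, let $u,v,y$ be the meridians of $e_1$, $e_2$ and the other strand, in this order, and put $z=uvy$. Passing that crossing gives
$$(u,v,y)\longmapsto(uyu^{-1},\,u,\,y^{-1}vy).$$
After $e_1$ and $e_2$ merge, the two strands carry $(uyu^{-1},\,uy^{-1}vy)$. The remaining four crossings conjugate both entries by $z^2$. Closing the braid equates the result with $(uv,y)$. Both pairs have product $z$, so one relation suffices:
$$uv=z^2uyu^{-1}z^{-2}.$$
In the free basis $a=z^2u,\ y,\ z$, this relation reads $z=aya^{-1}y$. So the group is free on $a$ and $y$. The exterior of a connected graph in $S^3$ is irreducible, so by fact 2 it is a handlebody.

Choose $r$ just below the higher maximum of $\Theta$, so that $B\cap\Theta$ is an unknotted subarc of $e_0$. Slide the two vertices along $e_0$ into $B$, unzipping $e_0$ into two parallel strands as they go. This isotopes $B\cup N(\Theta)$ to $B$ with two 1-handles, whose cores follow $(e_0\cup e_i)\setminus B$. Each core passes once over the remaining maximum. $\square$

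Let $\lambda_1,\lambda_2$ be the cocore disks of the handles. Neither is primitive. Let $C\subset B$ be a disk separating the feet of $X_1$ from those of $X_2$, and put $c=\partial C$. The disk $C$ is knotted, so by Lemma 2 the curve $c$ meets every essential disk in $W$. Up to isotopy, $\lambda_1$ and $\lambda_2$ are the only nonseparating disks in $H$ that miss $c$.

### 5.2. The knots

Identify $H_1(H)$ with $\mathbb Z^2$ using the two handles. Define bases of $\mathbb Z^2$ by
$$\xi_1=(1,0),\quad \eta_1=(0,1),\qquad \xi_{j+1}=\xi_j+\eta_j,\quad \eta_{j+1}=2\xi_j+\eta_j.$$
Then $\xi_{j+2}=2\xi_{j+1}+\xi_j$. Hence $\xi_d=(p,q)$ has coprime nonnegative entries with $p+q=P_d$.

Identify $H$ with $\Phi\times I$, where $\Phi$ is a once-punctured torus made of a disk and two bands that correspond to $B,X_1,X_2$. Take the simple closed curve in $\Phi$ of class $(p,q)$, running $p$ times over one band and $q$ times over the other. Let $\alpha\subset\Phi$ be an essential arc missing it, and put $\tau=\alpha\times I$. Then $K_\tau$ is this curve, placed in $\Phi\times\{1/2\}$.

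Let $\phi:H\to H$ be a full twist along $C$, supported in $B$, and put $\tau_N=\phi^N(\tau)$. The knot $K_{\tau_N}=\phi^N(K_\tau)$ meets $B$ in a trivial tangle of $p+q$ arcs, which can be positioned with one maximum each. It meets the handles in $p+q$ arcs parallel to their cores, again with one maximum each. So, for every $N$,
$$\operatorname{br}(K_{\tau_N})\le2P_d. \tag{4}$$

We also have
$$\operatorname{dist}(\tau_N,\lambda_i)\ge d-1\qquad(i=1,2). \tag{5}$$
Since $\phi$ fixes the $\lambda_i$, it suffices to check this for $\tau$. The knots of two adjacent disks form a basis of $H_1(H)$. So a path from $\tau$ to $\lambda_i$ gives a sequence of primitive vectors from $\xi_d$ to $\pm\xi_1$ or $\pm\eta_1$, in which consecutive vectors have determinant $\pm1$.

Put $\Gamma_j=\{a\xi_j+b\eta_j:ab>0\}$. This cone contains $\xi_i$ and $\eta_i$ exactly when $i>j$. For each $j<d$, the sequence therefore starts in $\Gamma_j$ and ends outside it. An integer vector with $ab>0$ and one with $ab<0$ have determinant of absolute value at least two. So the sequence contains $\pm\xi_j$ or $\pm\eta_j$ for each $j<d$. This gives $d-1$ distinct terms after the first, proving (5).

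### 5.3. Twisting keeps primitive disks away

The last step is a standard twisting argument (compare [MM, MMS]), combined with Whitehead's wave reduction [W].

Give $F$ a hyperbolic metric and make all curves geodesic. Say that a sequence of simple closed geodesics $\gamma_N$ *spirals* if each crosses $c$ at some point, with the angles at these points tending to zero. Then $\gamma_N$ follows $c$ arbitrarily closely for arbitrarily many turns. Consequently, if $\gamma_N$ spirals and each $\gamma_N'$ crosses $c$ but misses $\gamma_N$, then $\gamma_N'$ spirals too.

**Lemma 5.** *No sequence of boundaries of essential disks in $W$ spirals.*

*Proof.* Choose a cut system $(\lambda,\rho)$ of $W$ meeting $c$ in as few points as possible. Its boundary cuts $F$ into a four-holed sphere $Y$. Suppose that $\partial D_N$ spirals. For large $N$, every arc of $c\cap Y$ is parallel to an arc of $\partial D_N\cap Y$.

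Remove circles from $D_N\cap(\lambda\cup\rho)$. An outermost subdisk of $D_N$ then gives an essential arc $\omega$ of $\partial D_N\cap Y$ with both ends on one hole, say $\rho^+$. This arc crosses no arc of $\partial D_N\cap Y$, so it can be properly isotoped in $Y$ off $c$.

Surgery along $\omega$ now gives essential disks $\rho',\rho''$ with
$$|\rho'\cap c|+|\rho''\cap c|=|\rho\cap c|.$$
Since $\rho'$ must meet $c$, the cut system $(\lambda,\rho'')$ meets $c$ in fewer points than $(\lambda,\rho)$. This is a contradiction. $\square$

Suppose that every $\tau_N$ has depth less than $d$. Pass to a subsequence, with $N\to\infty$, on which the depth is a constant $k\le d-1$. Choose paths
$$\tau_N=\Delta_N^0,\ \Delta_N^1,\ \dots,\ \Delta_N^k$$
ending at primitive disks. No $\Delta_N^i$ is $\lambda_1$ or $\lambda_2$. For $i<k$ this follows from (5), and for $i=k$ it holds because those two disks are not primitive. Hence every $\partial\Delta_N^i$ crosses $c$.

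The primitive disk $\Delta_N^k$ misses an essential disk $D_N\subset W$: take a disk in $W$ whose boundary crosses $\partial\Delta_N^k$ once, and band two copies of it together along $\partial\Delta_N^k$. The curve $\partial D_N$ also crosses $c$.

The curves $\partial\tau_N$ are the images of a curve crossing $c$ under higher and higher powers of the Dehn twist about $c$, so they spiral. Passing along the paths, each sequence $\partial\Delta_N^i$ spirals, and finally so does $\partial D_N$. This contradicts Lemma 5.

So some $\tau_N$ has depth at least $d$. Together with (4) and (1), this completes the proof of the Theorem. $\blacksquare$
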